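# Spectral Decomposition of the Tent Map at Almost Every Height

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evolution of smooth densities under the tent map is resolved into decay modes for Lebesgue almost every height. At such a height there is no finite Markov partition, and infinitely many resonances accumulate on the boundary of the essential spectrum. We prove that they obey a Weyl law whose constant does not depend on the height. Together with the transients they give a convergent expansion of the density, with an explicit remainder that decays exponentially faster than the powers of the essential spectral radius.

## 1 Introduction

The relaxation of a chaotic map is seen most simply in its densities, which evolve linearly under the Frobenius–Perron operator [1]. A spectral decomposition of this operator expresses an evolving density as a sum of exponential modes. Explicit decompositions usually rest on a finite Markov partition, which in a family of maps exists only at exceptional parameter values.

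We consider the tent map of height $\alpha/2$,
$$
T(x)=\alpha\min(x,1-x),\qquad 0\le x\le1,\quad 1<\alpha\le2. \tag{1}
$$
Its Frobenius–Perron operator is
$$
U\rho(x)=\frac1\alpha\Big[\rho\Big(\frac x\alpha\Big)+\rho\Big(1-\frac x\alpha\Big)\Big]\,\Theta\Big(\frac\alpha2-x\Big), \tag{2}
$$
where $\Theta$ is the unit step. The map is Markov when the critical trajectory $c_k=T^k(1/2)$ is a finite set. This happens for countably many $\alpha$, among them the band-splitting points $\alpha_n=2^{2^{-n}}$.

Subbiah and Driebe [2] obtained the decomposition at the band-splitting points, including the transient decay onto the attractor. General piecewise-linear Markov maps were treated by Butterley, Kiamari and Liverani [3].

Much less is known at other heights. On the space $BV$ of functions of bounded variation, $U$ has essential spectral radius $1/\alpha$ [4, 5]. Its eigenvalues $\lambda_j$ of larger modulus, the resonances, are given by the zeros of the kneading determinant [6, 7, 8]. This yields finite expansions with error $O(\kappa^t)$ at time $t$, for any $\kappa>1/\alpha$. Butterley, Canestrari and Jain [9] showed that for a non-Markov map the radius $1/\alpha$ cannot be lowered on any Banach space that contains the piecewise smooth functions and controls the supremum norm. How such bounds relate to the attainable precision of resonance expansions is asked in [10, Question 3].

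As for the number of resonances, generic mixing tent maps have infinitely many real ones [11], and related results hold for $\beta$-transformations [12, 13]. We know of no counting law, and of no convergent expansion over all the resonances, at a non-Markov height.

We prove both. For almost every $\alpha\in(1,2)$, counting with multiplicity,
$$
\#\{j:|\lambda_j|>e^{\varepsilon}/\alpha\}=\frac1{2\varepsilon}+O(\varepsilon^{-1+1/600})\qquad(\varepsilon\to0), \tag{3}
$$
and the arguments of these resonances become uniformly distributed.

Let $\Pi_j$ be the spectral projection for $\lambda_j$. For almost every $\alpha\in(\sqrt2,2)$, every $\rho\in C^2[0,1]$ and every $t\ge0$,
$$
U^t\rho=\sum_j\,(U^t-\alpha^{-t})\,\Pi_j\rho\;+\;\alpha^{-t}(\rho-\rho_{\rm f})\;+\;U^t\rho_{\rm f}. \tag{4}
$$
The series, grouped as in Section 3, converges in $L^2$. The "fast part" $\rho_{\rm f}$ is an explicit bounded function with $\|U^t\rho_{\rm f}\|_\infty=O(\kappa^t)$ for some $\kappa<1/\alpha$. After finitely many further modes are taken out of it, any prescribed $\kappa>1/\alpha^2$ is attained. Equation (29) extends (4) to almost every $\alpha\in(1,2)$.

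The proof treats the height as a random variable. That the critical trajectory then behaves like a typical one is known from Schnellmann's invariance principle [14]. We need a quantitative version for oscillating sums, which we prove directly. Our model is the theory of random power series with Gaussian [15, 16] or independent [17] coefficients.

Section 2 gives exact formulas valid at every height. Section 3 derives (3) and (4) when the attractor has one band, and Section 4 passes to any number of bands. The probabilistic estimates are proved in the appendices.

## 2 The modes at arbitrary height

### 2.1 Right and left states

The formulas of this subsection are a form of kneading theory (compare [6, 7, 8, 13]). Functions that agree almost everywhere are identified.

Let $H_c$ be the indicator of $[0,c]$. Put $\sigma(c)=1$ for $c\le1/2$ and $\sigma(c)=-1$ otherwise. From (2),
$$
\alpha UH_c=\sigma(c)H_{T(c)}+[1-\sigma(c)]H_{c_1}. \tag{5}
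$$
With $\epsilon_k(c)=\prod_{m<k}\sigma(T^mc)$, define for $|z|<1$
$$
D^c(z)=\sum_{k\ge0}\epsilon_k(c)z^k,\qquad R^c(z)=\sum_{k\ge0}\epsilon_k(c)z^kH_{T^kc}. \tag{6}
$$
Summing (5) along the trajectory of $c$ gives
$$
(1-\alpha zU)R^c=H_c-[1-(1-z)D^c]H_{c_1}. \tag{7}
$$
For $c=c_1$ we write $\epsilon_k$, $D$ and $R$. Then $D$ is the kneading determinant, and
$$
(1-\alpha zU)R(z)=(1-z)D(z)H_{c_1}. \tag{8}
$$

Every $\rho\in BV$ equals $\int H_c\,d\nu(c)$ for a finite complex measure $\nu$ on $(0,1]$. By (7) and (8),
$$
G_\rho(z)\equiv\sum_{t\ge0}(\alpha z)^tU^t\rho=E_\rho(z)+\frac{L_\rho(z)R(z)}{(1-z)D(z)}, \tag{9}
$$
where
$$
E_\rho=\int R^c\,d\nu(c),\qquad L_\rho=\int[1-(1-z)D^c]\,d\nu(c). \tag{10}
$$
The series in (9) converges for small $z$. The right side continues $(1-\alpha zU)^{-1}$ meromorphically to $|z|<1$, as an operator on $BV$.

The function $R(z)$ is never zero: its jump at $c_1$ has size $1$, or $1/(1\pm z^p)$ if $c_1$ has period $p$. By (8) and (9), the resonances are therefore exactly the numbers $\lambda_j=1/(\alpha z_j)$, where $z_j$ runs over the zeros of $D$ in the unit disc. For any polynomial $p$,
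$$
p(U)\Pi_j\rho=-\operatorname*{Res}_{z=z_j}\ \frac1z\,p\Big(\frac1{\alpha z}\Big)G_\rho(z). \tag{11}
$$
At a simple zero $\Pi_j=|\lambda_j\rangle\langle\lambda_j|$, with
$$
|\lambda_j\rangle=R(z_j),\qquad \langle\lambda_j|\rho\rangle=-\frac{L_\rho(z_j)}{z_j(1-z_j)D'(z_j)}. \tag{12}
$$
At a zero of order $m$, differentiating (8) shows that $R(z_j),\dots,R^{(m-1)}(z_j)$ span a Jordan block of size $m$. By (11) they span the range of $\Pi_j$, so the multiplicities of $z_j$ and $\lambda_j$ agree.

### 2.2 Smooth densities

For $\rho\in C^2[0,1]$ we have $d\nu=\rho(1)\delta_1-\rho'(c)\,dc$. Almost everywhere $\epsilon_k(c)=\alpha^{-k}(T^k)'(c)$. For $k\ge1$ we also have $T^k(0)=T^k(1)=0$ and $\epsilon_k(1)=-1$. Integrating by parts in (10) gives
$$
\begin{aligned}
L_\rho(z)&=z[\rho(0)+\rho(1)]-(1-z)\sum_{k\ge1}\Big(\frac z\alpha\Big)^k\int_0^1T^k(c)\,\rho''(c)\,dc,\\
E_\rho(z)&=\rho+\sum_{k\ge1}\Big(\frac z\alpha\Big)^kI^2U^k\rho'',
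\end{aligned} \tag{13}
$$
where $If(x)=\int_x^1f$. Since $\|I^2U^k\rho''\|_\infty\le\|\rho''\|_1$, both functions are holomorphic in the larger disc $|z|<\alpha$. The only obstacle at the unit circle in (9) is the factor $R/[(1-z)D]$, which does not depend on $\rho$.

For a polynomial $\rho$, iterating (9) and (13) gives the finite sum
$$
G_\rho(z)=\rho+\sum_{m\ge0}\frac{L_{\rho^{(2m)}}(\zeta)\,I^{2m}R(\zeta)}{(1-\zeta)D(\zeta)}\bigg|_{\zeta=z/\alpha^{2m}}. \tag{14}
$$
At a Markov height $D$ and $R$ are rational. By induction on the degree of $\rho$, so are $L_\rho$ and $G_\rho$. Partial fractions then give the whole expansion of $U^t\rho$.

## 3 The one-band regime

### 3.1 Averaging along the unit circle

We discard the countably many $\alpha$ for which the critical point is periodic. The signs $\epsilon_k$ are then generated by the symmetric Lorenz map [18]
$$
S(y)=\alpha y-\operatorname{sgn}y,\qquad -1\le y\le1,\quad \operatorname{sgn}0=1. \tag{15}
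$$
Indeed, in the coordinate $\hat x=(2x-1)/(\alpha-1)$ the tent map is $1-\alpha|\hat x|$. Induction shows that $y_k=S^k(0)$ has sign $\epsilon_k$ and modulus $|\hat c_k|$.

For real $u$ let $f_u(y)=\operatorname{sgn}y$ if $|y|\le u$, and $f_u(y)=0$ otherwise. Put $F_u(z)=\sum_k f_u(y_k)z^k$. Then
$$
D=F_1,\qquad R(z)(x)=F_{u(x)}(z),\qquad u(x)=\frac{\alpha-2x}{\alpha(\alpha-1)}. \tag{16}
$$

For the rest of this section let $\sqrt2<\alpha<2$. Appendix A shows that $S$ has a unique invariant density $h$, which is even, and that correlations decay exponentially. Let $Y_k=S^k(Y_0)$, where $Y_0$ has density $h$, and define
$$
C_{uv}(k-k')=\mathbb E\,f_u(Y_k)f_v(Y_{k'}),\qquad s_u(z)=\sum_{k\in\mathbb Z}C_{u1}(k)z^k,\qquad w_u=\frac{s_u}{s_1}. \tag{17}
$$
Appendix A also shows that the power spectrum $s=s_1$ is strictly positive on $|z|=1$. As a function with values in $L^\infty(du)$, $w_u$ is holomorphic near that circle and meromorphic for $1\le|z|<\alpha$.

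The central fact is that $F_u/D$ averages to $w_u$ along suitable contours approaching the circle. Write $d\mu=dz/(2\pi iz)$, and let $N$ run through the integers $k^{400}$. Appendices B–D prove the following.

**Contour lemma.** *For almost every $\alpha\in(\sqrt2,2)$ and all large such $N$ there is a finite union of open discs $\Omega_N$ with*
$$
\{|z|<e^{-1/N}\}\subset\Omega_N\subset\{|z|<e^{-1/(3N)}\}.
$$
*The function $D$ has no zeros on $\partial\Omega_N$, and has $O(N^{1-1/600})$ zeros in $\Omega_N\setminus\{|z|<e^{-1/N}\}$. For every $q$ holomorphic near the unit circle,*
$$
\oint_{\partial\Omega_N}q\,\frac{zD'}{ND}\,d\mu=\frac12\oint_{|z|=1}q\,d\mu+O(N^{-1/600}), \tag{18}
$$
$$
\oint_{\partial\Omega_N}q\,\frac{F_u}{D}\,d\mu=\oint_{|z|=1}q\,w_u\,d\mu+O(N^{-1/600})\quad\text{in }L^2(du). \tag{19}
$$

From now on $\sum_j$ means the limit, as $N\to\infty$, of the sum over the distinct $z_j\in\Omega_N$. This grouping depends only on $\alpha$.

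### 3.2 The spectrum

Take $q=1$ in (18). By the argument principle $D$ has $N/2+O(N^{1-1/600})$ zeros in $\Omega_N$, and hence also in $|z|<e^{-1/N}$. Consecutive values of $N$ differ by $O(N^{1-1/400})$, and the count is monotone in the radius. This proves (3).

Taking $q=z^m$ with $m\ge1$ shows that the average of $z_j^m$ over these zeros tends to $0$. Since $|z_j|\to1$, Weyl's criterion gives the uniform distribution of the arguments.

Nearly all these modes are present in every smooth probability density. If $L_\rho$ vanished identically, (9) and (13) would give $U^t\rho\to0$, contradicting conservation of probability. So $L_\rho$ has finitely many zeros in $|z|\le1$, and $G_\rho$ has a pole at all but finitely many $z_j$. In particular, no finite sum of exponential modes approximates $U^t\rho$ to within $O(\alpha^{-t})$.

The local arrangement of the resonances is also universal. Draw $\alpha$ from any probability density and fix $\theta$ with $\theta/\pi$ irrational. Appendix E shows that the zeros $\zeta$ of $D(e^{i\theta-\zeta/N})$ converge in law to the determinantal process on $\operatorname{Re}\zeta>0$ with kernel $\pi^{-1}(\zeta+\bar\zeta')^{-2}$.

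### 3.3 The spectral decomposition

Put $Q(z)=1-z$, $V=R/D$ and $W(z)(x)=w_{u(x)}(z)$. Equations (8), (9) and (19) say that
$$
G_\rho=E_\rho+L_\rho V/Q,\qquad (1-\alpha zU)V=QH_{c_1}, \tag{20}
$$
$$
\oint_{\partial\Omega_N}qV\,d\mu\longrightarrow\oint_{|z|=1}qW\,d\mu\quad\text{in }L^2[0,1]. \tag{21}
$$
Multiply the second equation of (20) by $z^m$, $m\in\mathbb Z$, and apply (21). Since $U$ is bounded on $L^2$, comparison of Laurent coefficients gives $(1-\alpha zU)W=QH_{c_1}$.

Choose $r_0\in(1,\alpha)$ so that $W$ has no poles in $1\le|z|\le r_0$. For $\rho\in C^2[0,1]$ define
$$
B_\rho=E_\rho+L_\rho W/Q,\qquad \rho_{\rm f}=\oint_{|z|=r_0}B_\rho\,d\mu. \tag{22}
$$
By (7) and analytic continuation, $(1-\alpha zU)E_\rho=\rho-L_\rho H_{c_1}$. Hence $(1-\alpha zU)B_\rho=\rho$, that is, $UB_\rho=(B_\rho-\rho)/(\alpha z)$. Induction on $t$ gives
$$
U^t\rho_{\rm f}=\oint_{|z|=r_0}(\alpha z)^{-t}B_\rho\,d\mu,\qquad \|U^t\rho_{\rm f}\|_\infty=O\big((\alpha r_0)^{-t}\big). \tag{23}
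$$

Now let $p$ be a polynomial such that $q(z)=p(1/\alpha z)L_\rho(z)/Q(z)$ has no pole on the unit circle. By (11) and the residue at $z=0$,
$$
\oint_{\partial\Omega_N}p\Big(\frac1{\alpha z}\Big)G_\rho\,d\mu=p(U)\rho-\sum_{z_j\in\Omega_N}p(U)\Pi_j\rho .
$$
By (20) and (21), the left side tends to the integral of $p(1/\alpha z)B_\rho$ over $|z|=1$. That contour can be moved to $|z|=r_0$, where (23) identifies the integral as $p(U)\rho_{\rm f}$. Thus
$$
p(U)\rho=\sum_jp(U)\Pi_j\rho+p(U)\rho_{\rm f}. \tag{24}
$$

The choice $p(\lambda)=\lambda^t-\alpha^{-t}$ is always allowed, and it proves (4). The subtraction accounts for the transient rate $1/\alpha$, at which mass leaves the fixed point $x=0$. If $\rho(0)+\rho(1)=0$, then $L_\rho(1)=0$ by (13), and no subtraction is needed:
$$
U^t\rho=\sum_jU^t\Pi_j\rho+U^t\rho_{\rm f},\qquad t\ge0. \tag{25}
$$

Finally let $\kappa>1/\alpha^2$. Move the contour in (22) out to a circle free of poles whose radius lies between $\max(r_0,1/\alpha\kappa)$ and $\alpha$. Finitely many poles $z_*$ are crossed. Since $UB_\rho=(B_\rho-\rho)/(\alpha z)$, the residue at a pole of order $m$ is annihilated by $(U-1/\alpha z_*)^m$. So $\rho_{\rm f}$ is a finite sum of bounded eigenstates or Jordan states, with eigenvalues in $\alpha^{-2}<|\lambda|<\alpha^{-1}$, plus a function whose iterates are uniformly $O(\kappa^t)$.

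## 4 Higher band regimes

### 4.1 Rescaling

Let $\alpha_{n+1}<\alpha\le\alpha_n$ with $n\ge1$. As in [2], we use the self-similarity between the slopes $\alpha$ and $\alpha^2$. A tilde marks quantities belonging to $\alpha^2$. Since $\alpha(\alpha-1)<1$, induction in (15) gives
$$
y_{2k}=(\alpha-1)\tilde y_k,\qquad y_{2k+1}=-\tilde\epsilon_k\big[1-\alpha(\alpha-1)|\tilde y_k|\big]. \tag{26}
$$
Put $u'=u/(\alpha-1)$ and $u''=(1-u)/[\alpha(\alpha-1)]$. For all but countably many $u$,
$$
F_u(z)=\tilde F_{u'}(z^2)+z\tilde F_{u''}(z^2)-z\tilde D(z^2),\qquad D(z)=(1-z)\tilde D(z^2). \tag{27}
$$

So $D$ has twice as many zeros in $|z|<e^{-\varepsilon}$ as $\tilde D$ has in $|z|<e^{-2\varepsilon}$. The law (3) is invariant under this step, and so is uniform distribution of the arguments. Both therefore hold for almost every $\alpha\in(1,2)$. The local limit also carries over, because the limiting process is invariant under dilation.

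### 4.2 The decomposition with transients

Define
$$
P_n(z)=\prod_{m=0}^{n-1}(1-z^{2^m}),\qquad Q_n=(1-z)P_n,\qquad V_u=P_nF_u/D .
$$
Since $P_n(z)=(1-z)P_{n-1}(z^2)$, equation (27) becomes
$$
V_u(z)=\tilde V_{u'}(z^2)+z\tilde V_{u''}(z^2)-zP_{n-1}(z^2). \tag{28}
$$
Define $W_u$ by the same recursion, starting from $w_u$ at $n=0$. It is again holomorphic near the unit circle and meromorphic for $1\le|z|<\alpha$.

Let $\Omega_N=\{z:z^2\in\tilde\Omega_N\}$. If $q_e(z^2)$ is the even part of $q(z)$, then
$$
\oint_{\partial\Omega_N}q(z)\tilde V_u(z^2)\,d\mu=\oint_{\partial\tilde\Omega_N}q_e\tilde V_u\,d\mu .
$$
By induction on $n$, (21) holds for almost every $\alpha$, with $V=V_{u(x)}$ and $W=W_{u(x)}$. Equation (20) holds with $Q=Q_n$. The argument of Section 3.3 therefore applies unchanged.

Let $p_t(\lambda)$ be the remainder of $\lambda^t$ on division by $Q_n(\alpha\lambda)$. Because $Q_n(1/z)=\pm z^{-2^n}Q_n(z)$, the polynomial $\lambda^t-p_t(\lambda)$ is allowed in (24). We have proved the following.

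**Theorem.** *Let $n\ge0$. For almost every $\alpha\in(\alpha_{n+1},\alpha_n)$ the resonances satisfy (3) and are uniformly distributed in argument. For every $\rho\in C^2[0,1]$ and $t\ge0$,*
$$
U^t\rho=\sum_j\,[U^t-p_t(U)]\,\Pi_j\rho\;+\;p_t(U)(\rho-\rho_{\rm f})\;+\;U^t\rho_{\rm f}, \tag{29}
$$
*with convergence in $L^2$. The function $\rho_{\rm f}$ is given by (22) and obeys (23), with $r_0>1$ depending only on $\alpha$. For each $\kappa>1/\alpha^2$ it is a finite sum of bounded eigenstates or Jordan states plus a function whose iterates are uniformly $O(\kappa^t)$.*

The middle term of (29) has the time dependence of the transients. It is a combination of the sequences $t^m(\omega/\alpha)^t$, where $\omega$ is a root of $Q_n$ and $m$ is less than its multiplicity.

### 4.3 Back to the band-splitting points

At $\alpha=2$ we have $D=(1-2z)/(1-z)$. Hence (27) gives, at $\alpha=\alpha_n$,
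$$
(1-z)D(z)=Q_n(z)\,\frac{1-2z^{2^n}}{1-z^{2^n}}. \tag{30}
$$
In (14) the factor $1-2z^{2^n}$ produces the eigenvalues $\alpha_n^{-2m}e^{2\pi ik/2^n}$ found on the attractor in [2]. The zero of order $n$ at $z=1$ agrees with the $n\times n$ Jordan block found there at $1/\alpha_n$.

## 5 Conclusion

At almost every height, the evolution of a smooth density is a convergent sum over infinitely many explicit modes, plus transients and a fast remainder. The number of decay rates below $\log\alpha-\varepsilon$ is asymptotic to $1/(2\varepsilon)$, whatever the height and the number of bands.

For this family the results also bear on the question in [10]. The essential spectral radius $1/\alpha$ is the exact limit of precision for finite expansions. The infinite expansion passes it and, with finitely many additional modes, comes arbitrarily close to $1/\alpha^2$.

We do not claim absolute convergence, and the exponent $1/600$ has not been optimized. The exceptional null set contains the Markov heights, where (14) applies. Whether it contains other heights remains open.

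## Appendix A: The Lorenz map

Let $\sqrt2<\alpha<2$, and let $U_S$ be the Frobenius–Perron operator of $S$. We use the following from [4, 5]. On $BV$, the operator $U_S$ has spectral radius $1$, an invariant density, and essential spectral radius at most $1/\alpha$. Its eigenvalues of modulus one are semisimple roots of unity.

**Covering.** Under $O\mapsto S(O\setminus\{0\})$, every open interval eventually becomes $(-1,1)$. The argument is that of Williams [19]. Follow an interval, keeping the longer part whenever it contains $0$. If it were never cut at two consecutive steps, its length would grow by $\alpha^2/2>1$ every two steps, which is impossible. At the second of two consecutive cuts it has an endpoint $\pm1$, so it contains $(0,1)$ or $(-1,0)$. The second image of $(0,1)$ is $(1-\alpha,1)\cup(-1,\alpha^2-\alpha-1)=(-1,1)$, and the other case is symmetric.

**Mixing.** By covering, a nonzero nonnegative $BV$ function fixed by a power of $U_S$ is bounded below by a positive constant. The positive and negative parts of a real fixed function are also fixed, so one of them vanishes. Each power of $U_S$ therefore has a one-dimensional fixed space. Hence $h$ is unique, even and bounded below, and for some $M$
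$$
\Big\|U_S^kf-h\!\int\! f\Big\|_{BV}\le Me^{-k/M}\|f\|_{BV}. \tag{A1}
$$
Since $f_u$ is odd, $C_{uv}(k)$ decays exponentially, uniformly in $u$ and $v$. The terms $k\ge0$ of $s_u$ sum to $\int f_u\,(1-zU_S)^{-1}(f_1h)$, which is meromorphic for $|z|<\alpha$. The remaining terms converge for $|z|>e^{-1/M}$.

**Positivity of $s$.** We use Gordin's martingale decomposition. Let $|\zeta|=1$ and $\hat Uf=U_S(hf)/h$, and put
$$
\psi=\sum_{k\ge1}\zeta^{-k}\hat U^kf_1\in BV,\qquad \gamma=f_1+\psi-\zeta\,\psi\circ S .
$$
Then $\hat U\gamma=0$, so the variables $\gamma(Y_k)$ are orthogonal. Also $\sum_{k<K}\zeta^k[f_1(Y_k)-\gamma(Y_k)]$ is bounded in $K$. Comparing variances gives $s(\zeta)=\mathbb E|\gamma(Y_0)|^2$.

Suppose that $s(\zeta)=0$. Then $\zeta\,\psi\circ S=\psi+f_1$. The variation measure $v=|d\psi|$ thus satisfies $v(SO)=v(O)$ for every open interval $O$ not containing $0$. Adding the cases $O=(-1,0)$ and $O=(0,1)$ gives
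$$
v(-1,0)+v(0,1)=v(-1,1)+v(1-\alpha,\alpha-1).
$$
So $v$ vanishes on $(1-\alpha,\alpha-1)$, and by covering on $(-1,1)$. Then $\psi$ is constant, and so is $f_1$, which is false. Hence $s>0$ on the unit circle.

Let $\Lambda_M$ be the set of slopes in $[\sqrt2+1/M,2)$ for which (A1) holds, $\|h\|_{BV}\le M$, and $s\ge1/M$ on the circle. These sets increase to $(\sqrt2,2)$. It suffices to prove the contour lemma almost everywhere on each of them.

## Appendix B: Decoupling of the critical trajectory

Fix $M$, let $N$ be large, and put $\ell=\lfloor N^{1/4}\rfloor$ and $g=\lfloor\log^3N\rfloor$. Divide $(\sqrt2,2)$ into $8^\ell$ equal intervals. Let $J$ be one that meets $\Lambda_M$, and choose $\beta\in J\cap\Lambda_M$.

From now on $\alpha$ is uniformly distributed on $J$, while $Y_k$ is the stationary process of the fixed slope $\beta$. Fix $u\in[0,1]$ and put $\xi=(f_1,f_u)$. Constants $C,c>0$ are independent of $N$, $J$, $\beta$ and $u$. A quantity is *negligible* if it is $O(N^{-A})$ for every $A$, with the same uniformity.

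**Decoupling.** *Let $N^{1/3}\le m\le N^2$. Up to a negligible error in total variation, the block $(\xi(y_k))_{m+g\le k<m+g+\ell}$ is independent of the past $(\xi(y_k))_{5\le k<m}$ and has the law of $(\xi(Y_k))_{0\le k<\ell}$.*

To prove this, remove from $J$ the finitely many $\alpha$ with $y_k=0$ for some $1\le k<m$. This leaves $Z_m$ intervals, the cells of order $m$. On each cell $y_0,\dots,y_m$ are polynomials in $\alpha$, and $y_{k+1}'=\alpha y_k'+y_k$.

We first bound these derivatives (compare [20]). We have $y_3=1+\alpha-\alpha^2$ and $y_4'=1+2\alpha-3\alpha^2<-2.17$. If $y_3>0$, then $y_4=-(\alpha-1)^2(\alpha+1)<0$. If $y_3<0$, then $\alpha>1.6$ and $y_4'<-3.4$. In both cases $y_5'<-3$. Now $1/(\alpha-1)<2.5$, and
$$
|y_{k+1}'|-\frac1{\alpha-1}\ge\alpha\Big(|y_k'|-\frac1{\alpha-1}\Big).
$$
The recursion gives the upper bounds directly. As $|J|\le8^{-\ell}$, we obtain
$$
c\beta^k\le|y_k'|\le C\beta^k,\qquad |y_k''|\le Ck\beta^k\qquad(5\le k\le2N^2). \tag{B1}
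$$

Next we count cells. For $m\ge5$, monotonicity shows that a cell of order $m$ contains at most four cells of order $m+2$. It contains more than two only if it is cut at both steps. In that case $y_{m+1}$ runs from $\pm1$ to $0$ on part of it, so its length is at least $c\beta^{-m}$. Therefore
$$
Z_{m+2}\le2Z_m+C\beta^m|J| .
$$
Since $\beta\ge\sqrt2+1/M$, this gives $Z_m\le C2^{m/2}+C\beta^m|J|$. For $m\ge N^{1/3}$ the second term dominates.

Cut each cell of order $m$ at the points where $|y_k|=u$ for some $5\le k<m$. There are at most $2m$ of these per cell, and the past is constant on each resulting piece. The pieces shorter than $\beta^{-m}e^{-\log^2N}$ have total probability at most $Cme^{-\log^2N}$, which is negligible.

Condition on any other piece. By (B1) its length is at most $C\beta^{-m}$, and $y_m'$ is constant on it up to a factor $1+O(m\beta^{-m})$. Up to negligible total variation, $y_m$ is thus uniform on an interval of length at least $ce^{-\log^2N}$. That uniform density has $BV$ norm at most $Ce^{\log^2N}$.

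Let $\bar y_k=S_\beta^k(y_m)$. By (A1) the law of $\bar y_g$ is negligibly far from the stationary law. By (A1) again, all iterates of the uniform density are bounded by $Ce^{\log^2N}$. So, outside a negligible event, every $\bar y_k$ with $k<g+\ell$ is farther than $2^{-\ell}$ from $0$ and $\pm u$. Induction then gives
$$
|y_{m+k}-\bar y_k|\le(2^k-1)|J|<2^{-\ell}.
$$
Hence $\xi(y_{m+k})=\xi(\bar y_k)$ for these $k$, which proves the statement.

## Appendix C: Weighted sums

Fix $d$ and $K$, on which constants may now depend. Let $A_k$ be nonrandom real $d\times2$ matrices with $\|A_k\|\le Ke^{-k/(KN)}$, and put
$$
X=N^{-1/2}\sum_{k\ge0}A_k\,\xi(y_k).
$$
Let $\Sigma$ be the covariance of the same sum with $Y_k$ in place of $y_k$. We prove three estimates.

**(C1)** $\mathbb P(|X|>\log N)$ is negligible, and $\mathbb E|X|^2\le C$.

**(C2)** If $\Gamma$ is a centered Gaussian vector with covariance $\Sigma+O(N^{-1/9})$, then $|\mathbb E\varphi(X)-\mathbb E\varphi(\Gamma)|\le CN^{-1/9}\|\varphi\|_{C^3}$.

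**(C3)** If $\Sigma$ has $p$ eigenvalues at least $1/K$, then $\mathbb P(|X|\le a)\le Ca^p$ for $a\ge N^{-1/9}$.

We use Bernstein's blocks. Divide the indices from $\lceil N^{1/3}\rceil+g$ to about $N^{3/2}$ into alternating long and short blocks, of lengths $\ell$ and $g$. Earlier indices contribute $O(N^{-1/6})$ to $X$, and later ones a negligible amount.

By repeated use of Appendix B, the long blocks are jointly within negligible total variation of independent stationary blocks. The same holds for the short blocks. The squared bounds on the contributions of the short blocks sum to at most $Cg^2/\ell$. By Hoeffding's inequality their total exceeds $N^{-1/9}$ with negligible probability.

We may therefore couple $X$ with a sum $X^*=\sum X_j^*$ of independent centered vectors so that
$$
|X_j^*|\le CN^{-1/4},\qquad |X-X^*|\le2N^{-1/9}\ \text{ outside a negligible event}.
$$

Exponential decay of correlations gives $\mathbb E|\sum A_k\xi(Y_k)|^2\le C\sum\|A_k\|^2$ over any set of indices. Keeping only the long blocks thus changes the stationary sum by $O((g/\ell)^{1/2}+N^{-1/3})$ in $L^2$. The covariances between different long blocks have negligible sum. Hence $\operatorname{Cov}X^*=\Sigma+O(N^{-1/9})$, and both matrices are bounded.

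Estimate (C1) follows from Bernstein's inequality for $X^*$, together with the trivial bound $|X|\le C\sqrt N$.

For (C2), replace the $X_j^*$ one at a time by Gaussian vectors of equal covariance. By Taylor's formula this costs at most $C\|\varphi\|_{C^3}\sum\mathbb E|X_j^*|^3\le C\|\varphi\|_{C^3}N^{-1/4}$. Changing a Gaussian covariance by $O(N^{-1/9})$ costs $C\|\varphi\|_{C^2}N^{-1/9}$.

For (C3), project $X^*$ onto the span of the $p$ eigenvectors. For $\tau$ in this span with $|\tau|\le N^{1/9}$ we have $|\tau\cdot X_j^*|\le1$, so
$$
|\mathbb Ee^{i\tau\cdot X^*}|\le\prod_j\Big(1-\tfrac13\mathbb E(\tau\cdot X_j^*)^2\Big)\le e^{-c|\tau|^2}.
$$
Esseen's inequality [21] states that $\mathbb P(|Z|\le b)\le C_pb^p\int_{|\tau|\le1/b}|\mathbb Ee^{i\tau\cdot Z}|\,d\tau$ for any random $Z\in\mathbb R^p$. Taking $b=3a$ proves (C3).

## Appendix D: Construction of the contours

Put $r=e^{-1/N}$, $\delta=N^{-1/60}$ and $\eta=10^{-4}$. Until the last step, $s$ and $w_u$ refer to the slope $\beta$. For $u\notin[0,1]$ we have $F_u/D=w_u\in\{0,1\}$ and (19) is exact, so let $u\in[0,1]$.

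### D.1 The mean of the ratio

With $Y_k$ in place of $y_k$,
$$
\mathbb E\,F_u(z)F_v(z')=\frac1{1-zz'}\Big[\sum_{k\ge0}C_{uv}(k)z^k+\sum_{k>0}C_{uv}(-k)z'^k\Big]. \tag{D1}
$$
The bracket is holomorphic and bounded on a fixed neighborhood of $|z|,|z'|\le1$.

We treat two cases together: $F=F_u$ with $w=w_u(e^{i\theta})$, and $F=zD'/N$ with $w=1/2$. For $z=re^{i\theta}$ let
$$
X(\theta)=(X_1,X_2)=N^{-1/2}\big(D(z),F(z)\big).
$$
By (D1) and its derivatives, the stationary moments are
$$
\mathbb E|X_1|^2=\tfrac12s(e^{i\theta})+O(1/N),\qquad \mathbb EX_2\bar X_1=\tfrac12w\,s(e^{i\theta})+O(1/N).
$$

Call $(\theta,\theta')$ regular if $2\theta$, $2\theta'$ and $\theta\pm\theta'$ are all at least $N^{-1/2}$ from $2\pi\mathbb Z$. For such a pair, (D1) shows that all second moments without a complex conjugate, and all that mix the two angles, are $O(N^{-1/2})$. So (C2) compares $(X(\theta),X(\theta'))$ with two independent circular complex Gaussian vectors $\Gamma$ and $\Gamma'$.

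Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
$$
\varphi(X)=\chi\Big(\frac{|X_1|}\delta\Big)\Big[1-\chi\Big(\frac{|X|}{\log^2N}\Big)\Big]\frac{X_2}{X_1},\qquad e(\theta)=\varphi(X(\theta))-w .
$$
Then $\|\varphi\|_{C^k}\le C\delta^{-1-k}\log^2N$ for $k\le3$.

The variable $\Gamma_2$ equals $(w+O(1/N))\Gamma_1$ plus a centered variable independent of $\Gamma_1$. Hence $\mathbb E\varphi(\Gamma)=w+O(\delta^2)$. For regular pairs, (C2) now gives
$$
|\mathbb E\,e(\theta)\overline{e(\theta')}|\le C\delta^4+C\delta^{-5}N^{-1/9}\log^4N\le C\delta .
$$
The other pairs have measure $O(N^{-1/2})$, and $|e|\le C\delta^{-1}\log^2N$. Every Fourier coefficient of $e$ therefore satisfies
$$
\mathbb E|\hat e(k)|^2\le C\delta. \tag{D2}
$$

### D.2 Five events

Divide $|z|=r$ into $400N$ equal closed arcs. Call an arc *bad* if $|D|<2\delta\sqrt N$ somewhere on it. The following hold together with probability $1-O(\delta^{1/5})$.

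**(a)** *On $|z|\le e^{-1/(3N)}$, the functions $|D|$ and $|D'|/N$ are at most $2\sqrt N\log N$. So is $|F_u|$, except for a set of $u$ of measure at most $N^{-3}$.*

Apply (C1) on a net of spacing $N^{-3}$, and use the trivial bound $CN^2$ on the derivatives of these functions. For the last assertion use Fubini's theorem and Markov's inequality. Failure is negligible.

**(b)** *Within $1/(100N)$ of the midpoint of each arc there is a point $z^*$ with $|z^*|\le r$ and $|D(z^*)|\ge N^{1/2-\eta}$.*

Let $p=2/\eta$, and fix distinct $b_1,\dots,b_p\in[1,1.01]$. For the midpoint $re^{i\theta}$ consider $N^{-1/2}(D(e^{i\theta-b_m/N}))_m\in\mathbb C^p=\mathbb R^{2p}$. Let $\mathcal Q$ be its stationary covariance form. Since $s\ge1/M$,
$$
\mathcal Q(\tau)+\mathcal Q(i\tau)\ge\frac1{MN}\sum_{k\ge0}\Big|\sum_m\bar\tau_me^{-b_mk/N}\Big|^2\ge c|\tau|^2 .
$$
The last step holds because the matrix $1/(b_m+b_{m'})$ is positive definite.

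Let $\mathcal V$ be the span of the eigenvectors of $\mathcal Q$ with eigenvalue below $c/2$. The inequality forces $\mathcal V\cap i\mathcal V=\{0\}$, so $\dim_{\mathbb R}\mathcal V\le p$. At least $p$ eigenvalues are therefore at least $c/2$. By (C3), (b) fails for a given arc with probability $O(N^{-\eta p})=O(N^{-2})$, and for some arc with probability $O(1/N)$.

**(c)** *At most $N\delta^{1/2}$ arcs are bad.*

If $\theta$ is at least $N^{-1/2}$ from $\pi\mathbb Z$, then (D1) and (C3) give
$$
\mathbb P(|X_1(\theta)|\le a)\le Ca^2\qquad(a\ge\delta). \tag{D3}
$$
Place $\lceil\delta^{-1}\log N\rceil$ equally spaced points on each arc. Under (a), a bad arc has $|X_1|\le C\delta$ at one of them. The expected number of bad arcs is thus $O(N\delta\log N+\sqrt N)$, and Markov's inequality applies.

**(d)** *The integral of $|X_1|^{-2}$ over $\{\theta:|X_1|\ge\delta\}$ is at most $\delta^{-1/4}$.*

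By (D3) its expectation is $O(\log N+N^{-1/2}\delta^{-2})$, and Markov's inequality applies.

**(e)** *For $F=zD'/N$ we have $\sum_k|\hat e(k)|^2/(1+k^2)\le\delta^{1/2}$. For $F=F_u$ the same holds after integration over $u\in[0,1]$.*

This follows from (D2) and Markov's inequality.

### D.3 Detours around the bad arcs

We use the minimum modulus theorem [22, Ch. I, Theorem 11] in the following form. Let $f$ be holomorphic on $|z|\le2e\varrho$, with $f(0)=1$ and $|f|\le A$. Then $|f|\ge A^{-7}$ on $|z|\le\varrho$, outside discs whose radii sum to at most $\varrho/5$. In particular, the bound holds on some circle about $0$ with radius in $[\varrho/2,\varrho]$.

Assume (a)–(e). For each bad arc, apply this theorem to $D(z^*+z)/D(z^*)$, with $\varrho=1/(20N)$ and $A=2N^\eta\log N$. We obtain an open disc $\Delta$ about $z^*$ with
$$
|D|\ge N^{1/2-9\eta}\quad\text{on }\partial\Delta .
$$
The disc contains the arc, because $\pi/400+1/100<1/40$. By Jensen's formula it contains $O(\log N)$ zeros of $D$.

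Let $\Omega_N$ be the union of $|z|<r$ with these discs. Its boundary consists of parts of good arcs and parts of the circles $\partial\Delta$, so $D$ does not vanish there. By (c) the discs add $O(N\delta^{1/2}\log N)$ zeros, as the lemma requires.

Let $F$ be $zD'/N$, or $F_u$ with $u$ not exceptional in (a). On the part of $|z|=r$ outside the discs, $F/D=\varphi(X)$. The difference between $\oint_{\partial\Omega_N}q(F/D)\,d\mu$ and $\oint_{|z|=1}qw\,d\mu$ then has four sources.

1. The detours have length $O(\delta^{1/2})$, and $|F/D|\le CN^{9\eta}\log N$ on them. They contribute $O(\delta^{1/4})$.
2. The covered part of the circle has length $O(\delta^{1/2})$. By (d) and the Cauchy–Schwarz inequality, the integral of $|\varphi(X)|$ over it is $O(\delta^{1/8}\log^2N)$.
3. By (e), $\int q(re^{i\theta})e(\theta)\,d\theta=O(\delta^{1/4})$. For $F=F_u$ this holds in $L^2(du)$.
4. Replacing $q(re^{i\theta})$ by $q(e^{i\theta})$ costs $O(1/N)$.

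For exceptional $u$ the contour integral is $O(N)$, which adds $O(N^{-1/2})$ in $L^2(du)$. The total error is $O(\delta^{1/10})=O(N^{-1/600})$.

### D.4 Almost every height

If $\alpha\in J\cap\Lambda_M$, then Appendix B holds with either this slope or $\beta$ as the reference. Their correlation functions therefore differ negligibly for $|k|<\ell$, and both are exponentially small beyond. So their functions $w_u$ differ negligibly on the unit circle, and (19) holds with the $w_u$ of the slope $\alpha$.

Summing over $J$, the set of $\alpha\in\Lambda_M$ for which (a)–(e) fail has outer measure $O(N^{-1/300})$. This is summable along $N=k^{400}$. The Borel–Cantelli lemma completes the proof of the contour lemma.

## Appendix E: Local statistics

Take any sequence of intervals $J$ meeting $\Lambda_M$, with $N\to\infty$, and consider
$$
[Ns(e^{i\theta})]^{-1/2}D(e^{i\theta-\zeta/N}),\qquad \operatorname{Re}\zeta>0 .
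$$
By (D1) and (C2), its finite-dimensional laws tend to those of the circular Gaussian analytic function with covariance $1/(\zeta+\bar\zeta')$. The moment bound in (C1) and Montel's theorem give tightness. By Hurwitz's theorem the zeros converge in law.

In the variable $\omega=(1-\zeta)/(1+\zeta)$, the limit is a nonvanishing factor times $\sum a_k\omega^k$, with independent standard complex Gaussian $a_k$. By the theorem of Peres and Virág [15, Theorem 1], the zeros of this series are determinantal with kernel $\pi^{-1}(1-\omega\bar\omega')^{-2}$. Changing variables gives the kernel of Section 3.2.

The sequence of intervals was arbitrary, so the convergence is uniform in $J$. The intervals missing $\Lambda_M$ have total length tending to $0$ as $M\to\infty$, uniformly in $N$. Finally, any density for $\alpha$ is approximated in $L^1$ by its averages over the intervals $J$. This proves the limit stated in Section 3.2.
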